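\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{claim}[theo]{Claim}
\theoremstyle{definition}
\newtheorem*{assumption}{Assumption A}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ovt}{\mathbin{\bar{\otimes}}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\cb}{\operatorname{cb}}
\DeclareMathOperator*{\Lim}{Lim}

\begin{document}

\title[A ping-pong proof of strong solidity]{A ping-pong proof of strong solidity for Houdayer's group factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

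\begin{abstract}
Houdayer found non-amenable ICC groups whose ${\rm II_1}$ factors are strongly solid, have the Haagerup property and the complete metric approximation property, and yet are not interpolated free group factors. We give a short proof of his theorem. The main step is a ping-pong argument with finitely many projections, carried out modulo the compact operators. It replaces the deformation and intertwining arguments of the original proof, as well as the biexactness theory used in later approaches.
\end{abstract}

\subjclass[2020]{Primary 46L10. Secondary 22D25; 20E06}
\keywords{Strong solidity; Free group factors; Ping-pong; Weak amenability}

\maketitle

\section{Introduction}

A ${\rm II_1}$ factor $M$ is {\it strongly solid} if $\cN_M(P)''$ is amenable whenever $P \subset M$ is a diffuse amenable subalgebra, where $\cN_M(P) = \{u \in \cU(M) : uPu^* = P\}$. Ozawa and Popa \cite{OP} discovered this property and proved it for the free group factors. It implies both the absence of Cartan subalgebras in these factors, due to Voiculescu \cite{Vo}, and their solidity, due to Ozawa \cite{Oz}. Ozawa and Popa asked whether a non-amenable strongly solid factor with the complete metric approximation property has to be an interpolated free group factor. Houdayer \cite{Ho} obtained counterexamples from the following groups.

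\begin{assumption}
We are given $m \geq 2$ infinite abelian groups $\Upsilon_1, \dots, \Upsilon_m$ and an infinite amenable group $\Lambda$ acting on each $\Upsilon_i$ by automorphisms, freely on $\Upsilon_i \setminus \{e\}$. These actions extend letter by letter to an action $\sigma$ on $\Upsilon = \Upsilon_1 \ast \cdots \ast \Upsilon_m$, and $\Gamma = \Upsilon \rtimes_\sigma \Lambda$.
\end{assumption}

The basic example is the shift action of $\Lambda = \Z$ on $\Upsilon_i = \bigoplus_\Z \Z/2\Z$. Our purpose is to give a simpler proof of the main theorem of \cite{Ho}.

\begin{theoremA}[Houdayer]
If a countable group $\Gamma$ satisfies Assumption A, then $L(\Gamma)$ is a non-amenable strongly solid ${\rm II_1}$ factor with the Haagerup property and the complete metric approximation property, and $L(\Gamma) \ncong L(\F_t)$ for all $1 < t \leq \infty$.
\end{theoremA}

The proof of strong solidity in \cite{Ho} combines weak compactness \cite{OP} with the malleable deformation and two structure theorems of \cite{IPP}, and ends with a case analysis by intertwining techniques. Strong solidity also follows from the deeper results of Ioana \cite{Io} and Vaes \cite{Va} on normalizers in amalgamated free products.

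The shortest route we know in the literature goes through biexactness. One first proves relative biexactness for the amalgamated free product of the groups $\Upsilon_i \rtimes \Lambda$ over $\Lambda$, and then upgrades it to biexactness by malnormality; see Toyosawa and Yang \cite{TY} and Kunnawalkam Elayavalli and Yang \cite[Corollary 5.3]{KY}. Weakly amenable biexact groups have strongly solid von Neumann algebras by a theorem of Chifan and Sinclair \cite{CS}. Boutonnet and Carderi \cite[Theorem 3.5]{BC} gave a short derivation of that theorem from weak compactness and the amenability of a boundary action.

We replace the relative biexactness theorem, the upgrading theorem and the theory of amenable actions by two elementary observations. Let $X_i \subset \Gamma$ be the set of elements whose normal form does not start with a letter of $\Upsilon_i$. First, for $h \in \Upsilon_i \setminus \{e\}$, the set $hX_i$ meets every right translate of $X_i$ in a finite set. So in any representation of the Calkin algebra, the suprema $f_i$ of the right translates of $1_{X_i}$ play ping-pong under the left action of $\Upsilon$, and they commute with the right action by construction. Second, ping-pong projections always generate an amenable algebra together with $\Upsilon$, because its commutant is the fixed point set of one explicit normal completely positive map on a type ${\rm I}$ algebra.

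Both observations have antecedents. Working modulo the compacts goes back in this context to \cite{Oz}, and suprema of right translates of a Jones projection appear in \cite{DK, TY, KY}. Ping-pong relations were used by Choi \cite{Ch}, Spielberg \cite{Sp} and Okayasu \cite{Ok} to relate free products to nuclear algebras of Cuntz--Krieger type. The description of a commutant by fixed points is familiar for Cuntz families \cite{La}.

The passage from this amenable algebra to strong solidity is not new: it adapts the weak compactness argument of \cite[Theorem 3.5]{OP} and the invariant state argument of \cite{BC}, and we prove both in full. The two approximation properties come from a single explicit family of positive definite functions, so that no permanence result for free products or extensions is needed. For the non-isomorphism with $L(\F_t)$ we claim no simplification; it is a direct application of Jung's theorem \cite{Ju}, exactly as in \cite{Ho}.

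Section \ref{preliminaries} lists the results that we quote. Section \ref{keyresult} contains the ping-pong argument, and Theorem A is proved in Section \ref{result}.

\section{Preliminaries}\label{preliminaries}

We write $\lambda$ and $\rho$ for the left and right regular representations of $\Gamma$, $\tau$ for the trace of $L(\Gamma)$, and $J$ for the canonical conjugation of $\ell^2(\Gamma)$, so that $\rho_s = J\lambda_sJ$. The conjugate of a von Neumann algebra $P$ is denoted by $\bar P$, and the algebraic tensor product by $\odot$.

\subsection{Amenable von Neumann algebras}

Amenable means injective, and conditional expectations need not be normal. We use four standard facts; see \cite[Chapters XV and XVI]{Ta}.

\begin{enumerate}
\item[(A1)] Abelian von Neumann algebras are amenable. Amenability passes to commutants, to corners, and to von Neumann subalgebras which are ranges of conditional expectations.

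\item[(A2)] If $\cA \subset \B(\cH)$ is amenable and is normalized by a unitary representation $U$ of an amenable group $G$, then $(\cA \cup U(G))''$ is amenable. Indeed, averaging over $G$ projects $\cA'$ onto the commutant of this algebra.

\item[(A3)] Let $\omega$ be a normal state on an amenable algebra $\cA$, faithful on a von Neumann subalgebra $N$. If $N$ is generated by unitaries $u$ with $\omega \circ \Ad(u) = \omega$, then $N$ is amenable. Indeed, $N$ lies in the centralizer of $\omega$, so the formula $\omega(E(S)x) = \omega(Sx)$, $x \in N$, defines a conditional expectation $E : \cA \to N$.

\item[(A4)] (Connes \cite{Co}, Effros and Lance \cite{EL}.) If $P$ is amenable, the representation $(x \otimes \bar y)\xi = x\xi y^*$ of $P \odot \bar P$ on any $P$-$P$ bimodule is contractive for the minimal tensor norm. An amenable ${\rm II_1}$ factor with separable predual is hyperfinite.
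\end{enumerate}

\subsection{Multipliers and trees}\label{multipliers}

For a function $\varphi$ on $\Gamma$, let $\|\varphi\|_{\cb}$ be the completely bounded norm of the normal map $m_\varphi : \lambda_s \mapsto \varphi(s)\lambda_s$ on $L(\Gamma)$, when this map exists. It equals the Schur multiplier norm of the kernel $\varphi(s^{-1}t)$. It is submultiplicative, dominates $\|\varphi\|_\infty$, and equals $\varphi(e)$ if $\varphi$ is positive definite.

Suppose that $\varphi_n \to 1$ pointwise. If the $\varphi_n$ are positive definite and vanish at infinity, then $L(\Gamma)$ has the {\it Haagerup property}. If they are finitely supported and $\|\varphi_n\|_{\cb} \to 1$, then $\Lambda_{\cb}(\Gamma) = 1$ and $L(\Gamma)$ has the {\it complete metric approximation property}. See \cite[Chapter 12 and Appendix D]{BO} for all this and for the next lemma.

\begin{lem}[see \cite{BP, BO}]\label{tree}
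Let $d$ be the distance on the vertices of a tree. The kernel $\exp(-\varepsilon d)$ is positive definite for $\varepsilon > 0$, and the kernel $1_{\{d = n\}}$ has Schur multiplier norm at most $2n + 1$.
\end{lem}

\subsection{Strong $1$-boundedness}

Jung introduced an isomorphism invariant property of tracial von Neumann algebras, called {\it strong $1$-boundedness}. We only need the following facts about it.

\begin{theo}[Jung, {\cite[Remark 3.4, Corollaries 3.8 and 4.2]{Ju}}]\label{jung}
The hyperfinite ${\rm II_1}$ factor is strongly $1$-bounded, and no $L(\F_t)$ with $1 < t \leq \infty$ is. Two strongly $1$-bounded subalgebras of a tracial von Neumann algebra with diffuse intersection generate a strongly $1$-bounded algebra.
\end{theo}

\section{An intermediate amenable algebra}\label{keyresult}

\subsection{A ping-pong lemma for projections}

\begin{lem}\label{pingpong}
Let $U$ be a unitary representation on $\cH$ of a free product $\Upsilon = \Upsilon_1 \ast \cdots \ast \Upsilon_m$ of abelian groups. Let $f_1, \dots, f_m \in \B(\cH)$ be projections such that
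\begin{enumerate}
\item the projections $1 - f_1, \dots, 1 - f_m$ are pairwise orthogonal;
\item $U_h f_i U_h^* \perp f_i$ for all $i$ and all $h \in \Upsilon_i \setminus \{e\}$.
\end{enumerate}
Then $\cA_0 = (U(\Upsilon) \cup \{f_1, \dots, f_m\})''$ is amenable.
\end{lem}

\begin{proof}
By (2), the projections $U_hf_iU_h^*$, $h \in \Upsilon_i$, are pairwise orthogonal for each $i$. Put $q_h = U_h f_i U_h^*$ for $h \in \Upsilon_i \setminus \{e\}$, and
\begin{equation*}
r_i = 1 - \sum_{h \in \Upsilon_i} U_h f_i U_h^* \quad (1 \leq i \leq m), \qquad r_0 = 1 - \sum_{i = 1}^m (1 - f_i).
\end{equation*}
For $i \geq 1$, the projection $r_i$ commutes with $U(\Upsilon_i)$, and
\begin{equation}\label{partition}
1 - f_i = r_i + \sum_{h \in \Upsilon_i \setminus \{e\}} q_h.
\end{equation}
By hypothesis (1), the projections $r_0, \dots, r_m$ and all the $q_h$ therefore form a partition of unity.

Let $\cD \subset \cA_0$ be the von Neumann algebra generated by $1$, $r_0$ and the operators $r_iU_h$, for $1 \leq i \leq m$ and $h \in \Upsilon_i$. It is abelian, so $\cD'$ is amenable. With $r = r_0 + \cdots + r_m \in \cD$, define
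\begin{equation*}
\Theta(T) = rT + \sum_{i = 1}^m \sum_{h \in \Upsilon_i \setminus \{e\}} U_h f_i T f_i U_h^*, \qquad T \in \cD'.
\end{equation*}
The term indexed by $h$ lies in $q_h\B(\cH)q_h$, which is contained in $\cD'$ because $q_h \perp r$. So $\Theta$ is a normal unital completely positive map from $\cD'$ to itself.

We check that its fixed point set is $\cA_0'$. If $T \in \cA_0'$, then $\Theta(T) = rT + \sum_h q_hT = T$. Conversely, suppose that $T \in \cD'$ and $\Theta(T) = T$. Then $T$ commutes with every $q_h$, hence with every $f_i$ by \eqref{partition}. Moreover $q_hT = U_hf_iTU_h^*$ for $h \in \Upsilon_i \setminus \{e\}$. Using \eqref{partition} again, we get
\begin{equation*}
T = r_iT + \sum_{h \in \Upsilon_i} U_h f_i T U_h^* \qquad (1 \leq i \leq m).
\end{equation*}
Both terms commute with $U(\Upsilon_i)$, the first one because $T \in \cD'$. Hence $T \in \cA_0'$.

Let $E$ be a point-ultraweak cluster point of the maps $\frac1n \sum_{k = 1}^n \Theta^k$. Since $\Theta$ is normal, $\Theta \circ E = E$. So $E$ is a conditional expectation from $\cD'$ onto $\cA_0'$. By (A1), $\cA_0'$ and $\cA_0$ are amenable.
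\end{proof}

\subsection{The key result}

\begin{theo}\label{step}
Let $\Gamma$ satisfy Assumption A, and let $\pi$ be a unital $\ast$-representation of $\B(\ell^2(\Gamma))$ which vanishes on the compact operators. There is an amenable von Neumann algebra $\cA$ such that
\begin{equation*}
\pi(\lambda(\Gamma)) \subset \cA \subset \pi(\B(\ell^2(\Gamma)))'' \cap \pi(\rho(\Gamma))'.
\end{equation*}
\end{theo}

\begin{proof}
Let $X_i$ be the set of all $wg$, where $g \in \Lambda$ and $w \in \Upsilon$ is a reduced word, possibly empty, which does not start with a letter of $\Upsilon_i$. The sets $\Gamma \setminus X_i$ are pairwise disjoint, and $gX_i = X_i = X_ig$ for $g \in \Lambda$.

\begin{claim}\label{finite}
For $h \in \Upsilon_i \setminus \{e\}$ and $t \in \Gamma$, the set $X_it \cap hX_i$ is finite.
\end{claim}

\begin{proof}[Proof of Claim $\ref{finite}$]
Since $\Gamma = \Lambda\Upsilon$ and $X_i\Lambda = X_i$, we may assume that $t \in \Upsilon$. Write $t = t_1 \cdots t_n$ in reduced form. Suppose that $wg \in X_i$ and that $wgt = w\sigma_g(t)g$ lies in $hX_i$. Then
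\begin{equation*}
\sigma_g(t_1) \cdots \sigma_g(t_n) = w^{-1} h w',
\end{equation*}
where neither $w$ nor $w'$ starts with a letter of $\Upsilon_i$. Both sides are reduced, so for some $k \leq n$ we have $\sigma_g(t_k) = h$ and $w^{-1} = \sigma_g(t_1 \cdots t_{k - 1})$. Given $k$, the first equation determines $g$, because $\Lambda$ acts freely on $\Upsilon_i \setminus \{e\}$. The second one then determines $w$. So there are at most $n$ choices for $wg$.
\end{proof}

Write $U_s = \pi(\lambda_s)$ and $[X] = \pi(1_X)$ for $X \subset \Gamma$. Conjugation by $\pi(\lambda_s\rho_t)$ sends $[X]$ to $[sXt^{-1}]$. Hence the projections
\begin{equation*}
f_i = \bigvee_{t \in \Gamma} [X_it] \in \pi(\B(\ell^2(\Gamma)))''
\end{equation*}
commute with $\pi(\rho(\Gamma))$ and with $U(\Lambda)$. The projections $1 - f_i \leq [\Gamma \setminus X_i]$ are pairwise orthogonal. For $h \in \Upsilon_i \setminus \{e\}$ and $t, t' \in \Gamma$, the set $X_it \cap hX_it'$ is finite by Claim \ref{finite}, so $[X_it] \perp [hX_it']$. Taking suprema gives $f_i \perp U_hf_iU_h^*$.

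By Lemma \ref{pingpong}, $\cA_0 = (U(\Upsilon) \cup \{f_1, \dots, f_m\})''$ is amenable. It is normalized by $U(\Lambda)$, so $\cA = (\cA_0 \cup U(\Lambda))''$ is amenable by (A2). This algebra satisfies the required inclusions.
\end{proof}

\section{Strong solidity of $L(\Gamma)$ under Assumption A}\label{result}

In this section $\Gamma$ is countable and satisfies Assumption A, and $M = L(\Gamma)$.

\subsection{Properties of $\Gamma$ and of $M$}

\begin{prop}\label{properties}
The following hold.
\begin{enumerate}
\item $M$ is a non-amenable ${\rm II_1}$ factor, and $M \ncong L(\F_t)$ for $1 < t \leq \infty$.
\item There are positive definite functions $\varphi_n$ on $\Gamma$, with $\varphi_n(e) = 1$ and $\varphi_n \to 1$ pointwise, each of which is a $\|\cdot\|_{\cb}$-limit of finitely supported functions.
\item $M$ has the Haagerup property and the complete metric approximation property.
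\end{enumerate}
\end{prop}

\begin{proof}
(1) The group $\Upsilon_1 \ast \Upsilon_2$ contains $\F_2$, so $\Gamma$ is not amenable. Let $w \in \Upsilon$ and $g \in \Lambda$. If $w \neq e$, the conjugates of $wg$ by the elements of $\Lambda$ have distinct first letters. If $g \neq e$, the conjugates $hgh^{-1} = h\sigma_g(h)^{-1}g$, $h \in \Upsilon_i$, are distinct, because $\sigma_g$ fixes only $e$. So $\Gamma$ and its amenable subgroups $\Upsilon_i \rtimes \Lambda$ are ICC. Thus $M$ is a ${\rm II_1}$ factor generated by $m$ hyperfinite ${\rm II_1}$ factors $L(\Upsilon_i \rtimes \Lambda)$, all of which contain the diffuse algebra $L(\Lambda)$. By Theorem \ref{jung} and induction, $M$ is strongly $1$-bounded and $M \ncong L(\F_t)$.

(2) Let $|wg|$ be the number of letters in the reduced word $w$, and put $W_k = \{s \in \Gamma : |s| = k\}$. Consider the Bass--Serre tree $\cT$ of $\Upsilon$ with vertex set $\Upsilon \sqcup \bigsqcup_i \Upsilon/\Upsilon_i$, in which $w$ is joined to each coset $w\Upsilon_i$. For $s = wg$ and $t = w'g'$ we have
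\begin{equation*}
|s^{-1}t| = |w^{-1}w'| = \tfrac12 d(w, w').
\end{equation*}
By Lemma \ref{tree}, $\exp(-\varepsilon|\cdot|)$ is positive definite on $\Gamma$, and $\|1_{W_k}\|_{\cb} \leq 4k + 1$. The sets $W_k$ are infinite, and we cut them down using amenable quotients.

\begin{claim}\label{quotient}
For every $k \geq 0$, the set $W_k$ maps injectively into some amenable quotient of $\Gamma$.
\end{claim}

\begin{proof}[Proof of Claim $\ref{quotient}$]
We use the classical fact that homology covers of graphs increase the girth. For a subgroup $K < \Upsilon$ acting freely on $\cT$, let $\ell(K)$ be the least value of $d(x, wx)$ over vertices $x$ and $w \in K \setminus \{e\}$. If $x$ and $w$ attain it, the segment $[x, wx]$ projects onto an embedded circuit of the graph $K \backslash \cT$. This circuit represents the class of $w$ in $H_1(K \backslash \cT; \Z) = K/[K, K]$, and an embedded circuit is non-zero in homology. Hence $\ell([K, K]) \geq \ell(K) + 1$.

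The group $[\Upsilon, \Upsilon]$ acts freely on $\cT$, since every conjugate of $\Upsilon_i$ embeds in the abelianization of $\Upsilon$. So some term $K$ of the derived series of $\Upsilon$ satisfies $\ell(K) > 4k$. It is normal in $\Gamma$, and $\Gamma/K = (\Upsilon/K) \rtimes \Lambda$ is amenable because $\Upsilon/K$ is solvable. If $s, t \in W_k$ and $w = s^{-1}t \in K$, then $d(e, w) = 2|w| \leq 4k$, so $s = t$.
\end{proof}

Fix a finite set $F \subset \Gamma$ and $0 < \varepsilon < 1$. In the quotient given by Claim \ref{quotient}, take a F\o lner set $A$ and pull back the function $s \mapsto \#(sA \cap A)/\#A$. For a suitable $A$ we obtain a positive definite function $\chi_k : \Gamma \to [0, 1]$ such that $\chi_k(e) = 1$, $\chi_k \geq 1 - 2^{-k - 1}\varepsilon$ on $F$, and $\chi_k1_{W_k}$ is finitely supported. The pointwise product $\chi = \prod_{k \geq 0} \chi_k$ is positive definite and is at least $1 - \varepsilon$ on $F$. Consider the positive definite function
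\begin{equation*}
\varphi = \exp(-\varepsilon|\cdot|) \, \chi = \sum_{k \geq 0} \exp(-\varepsilon k) \, \chi 1_{W_k}.
\end{equation*}
The $k$-th term is finitely supported and has norm at most $(4k + 1)\exp(-\varepsilon k)$, so the series converges for $\|\cdot\|_{\cb}$. Letting $F$ increase to $\Gamma$ and $\varepsilon \to 0$, we get the sequence $(\varphi_n)$.

(3) The $\varphi_n$ vanish at infinity, since $\|\cdot\|_\infty \leq \|\cdot\|_{\cb}$. Finitely supported functions $\psi_n$ with $\|\psi_n - \varphi_n\|_{\cb} \leq 1/n$ tend to $1$ pointwise and satisfy $\|\psi_n\|_{\cb} \to 1$. These are the two criteria of Subsection \ref{multipliers}.
\end{proof}

\subsection{A state invariant under the normalizer}

The next proposition is the weak compactness theorem of Ozawa and Popa \cite[Theorem 3.5]{OP}, expressed by a state as in \cite{BC}. Its proof is slightly shorter here because the $\varphi_n$ are positive definite.

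\begin{prop}\label{state}
Let $P \subset M$ be a diffuse amenable von Neumann subalgebra. There is a state $\Omega$ on $\B(\ell^2(\Gamma))$ such that
\begin{enumerate}
\item $\Omega(x) = \langle x\delta_e, \delta_e \rangle$ for all $x \in M \cup JMJ$;
\item $\Omega \circ \Ad(uJuJ) = \Omega$ for all $u \in \cN_M(P)$;
\item $\Omega$ vanishes on the compact operators.
\end{enumerate}
\end{prop}

\begin{proof}
When $\|\varphi\|_{\cb} < \infty$, define a functional on $P \odot \bar P$ by
\begin{equation*}
\mu_\varphi(x \otimes \bar y) = \tau(m_\varphi(x)y^*) = \tau(E_P(m_\varphi(x))y^*),
\end{equation*}
where $E_P$ is the trace preserving conditional expectation. By (A4), applied to $L^2(P)$, we have $\|\mu_\varphi\| \leq \|\varphi\|_{\cb}$ for the minimal norm. If $\varphi$ is finitely supported, $\mu_\varphi$ is a finite sum of products of normal functionals, so it extends normally to $P \ovt \bar P$. By Kaplansky's density theorem, restriction to $P \odot \bar P$ preserves the norm of normal functionals. So $\mu_n = \mu_{\varphi_n}$ extends normally as well, for $\varphi_n$ as in Proposition \ref{properties}.

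Let $\xi_n$ be the cyclic unit vector in the $M$-$M$ bimodule of the completely positive map $m_{\varphi_n}$, so that $\langle x\xi_ny, \xi_n \rangle = \tau(m_{\varphi_n}(x)y)$. Since $\varphi_n \to 1$ pointwise and boundedly, $\|v^*\xi_nv - \xi_n\| \to 0$ for every $v \in \cU(M)$. On $P \odot \bar P$, the functional $\mu_n$ is the vector state of $\xi_n$. For $u \in \cN_M(P)$, the functional $\mu_n \circ \Ad(u \otimes \bar u)$ is the vector state of $u^*\xi_nu$. Using (A4) again, we get
\begin{equation*}
\|\mu_n \circ \Ad(u \otimes \bar u) - \mu_n\| \to 0 \quad \text{and} \quad \mu_n(v \otimes \bar v) \to 1
\end{equation*}
for all $u \in \cN_M(P)$ and $v \in \cU(P)$.

Let $\eta_n \in L^2(P \ovt \bar P) \subset L^2(M) \otimes L^2(\bar M)$ be the positive square root of the density of the normal state $\mu_n$. The first limit, with the Powers--St\o rmer inequality, and the second limit give respectively
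\begin{equation}\label{vectors}
\|(uJuJ \otimes \overline{uJuJ})\eta_n - \eta_n\| \to 0 \quad \text{and} \quad \|(v \otimes \bar v)\eta_n - \eta_n\| \to 0.
\end{equation}
Put $\Omega(T) = \Lim_n \langle (T \otimes 1)\eta_n, \eta_n \rangle$, the limit being taken along a free ultrafilter. For $x \in M$,
\begin{equation*}
\langle (x \otimes 1)\eta_n, \eta_n \rangle = \langle \eta_n(x \otimes 1), \eta_n \rangle = \mu_n(E_P(x) \otimes 1) = \tau(x),
\end{equation*}
which proves the first assertion. By \eqref{vectors}, $\Omega$ is invariant under $\Ad(uJuJ)$, which is the second assertion, and also under $\Ad(v)$ for $v \in \cU(P)$. So its restriction to the compact operators is given by a positive trace class operator commuting with $P$. This operator is zero, because the diffuse algebra $P$ has no non-zero finite dimensional invariant subspace in $\ell^2(\Gamma)$.
\end{proof}

\subsection{Proof of Theorem A}

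By Proposition \ref{properties}, only strong solidity remains to be proved. Let $P \subset M$ be diffuse and amenable, and let $(\pi, \cH, \zeta)$ be the GNS triple of the state $\Omega$ of Proposition \ref{state}. The compact operators form an ideal on which $\Omega$ vanishes, so $\pi$ vanishes on them. Let $\cA$ be the amenable algebra given by Theorem \ref{step}, and let $\omega = \langle \, \cdot \, \zeta, \zeta \rangle$. We shall apply (A3) to $\omega$.

The representation $\pi$ need not be normal on $M$ or on $JMJ$. However, Proposition \ref{state}(1) gives
\begin{equation}\label{norm}
\|\pi(x)\zeta\| = \|x\delta_e\|, \qquad x \in M \cup JMJ.
\end{equation}
Let $S \in \cA$. For $y$ in the linear span of $\rho(\Gamma)$, the operator $S$ commutes with $\pi(y)^*$, so
\begin{equation*}
\langle S\pi(y)\zeta, \pi(y)\zeta \rangle = \langle S\pi(y^*y)\zeta, \zeta \rangle.
\end{equation*}
By \eqref{norm} and Kaplansky's density theorem, this identity extends to all $y \in JMJ$. For $u \in \cN_M(P)$, the state $\omega$ is invariant under $\Ad(\pi(uJuJ))$ on $\pi(\B(\ell^2(\Gamma)))$, hence on its weak closure, which contains $\pi(u)^*S\pi(u)$. This invariance, followed by the identity above with $y = Ju^*J$, gives
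\begin{equation}\label{central}
\omega(\pi(u)^*S\pi(u)) = \omega(\pi(JuJ)S\pi(JuJ)^*) = \omega(S).
\end{equation}

The restriction of $\omega$ to $\pi(\lambda(\Gamma))'' \subset \cA$ is a normal trace with $\omega(\pi(\lambda_s)) = \tau(\lambda_s)$. Its support $z$ is central in $\pi(\lambda(\Gamma))''$ and satisfies $z\zeta = \zeta$. Therefore $\lambda_s \mapsto \pi(\lambda_s)z$ extends to a normal unital embedding $\theta : M \to z\cA z$ with $\omega \circ \theta = \tau$. We have $\theta(x)\zeta = \pi(x)\zeta$ for all $x \in M$, since both sides are linear and $\|\cdot\|_2$-isometric in $x$ and they agree on $\lambda(\Gamma)$. So \eqref{central} reads
\begin{equation*}
\omega(\theta(u)^*S\theta(u)) = \omega(S), \qquad S \in z\cA z, \ u \in \cN_M(P).
\end{equation*}
The corner $z\cA z$ is amenable. By (A3), $\theta(\cN_M(P)'')$ is amenable, and hence so is $\cN_M(P)''$. \qed

\end{document}
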